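\documentclass[leqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Critical points in lattice systems]
{A short proof of the exponential bound for critical points in lattice systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asaoka, Fukaya, Mitsui and Tsukamoto proved that, for a dense set of interactions,
all energies of a one-dimensional lattice system are Morse functions with at most
exponentially many critical points. We give a short proof which needs neither
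resolution of singularities nor the Nash-Tognoli-King theorem.
\end{abstract}


\maketitle

\section{Introduction: Critical points of a chain of particles}

Fix a closed connected $C^\infty$ manifold $M$. A smooth function
$f:M\times M\to\RR$ determines a sequence of functions
\[ f_n:M^{n+1}\to\RR,\qquad
   f_n(p_1,\dots,p_{n+1}):=\sum_{i=1}^n f(p_i,p_{i+1})\qquad (n\geq 1). \]
One can view $f_n$ as the energy of a chain of particles with nearest neighbor
interaction $f$, and its critical set $\Cr(f_n)$ as the set of equilibria.
The Morse theory of such sums was initiated by Bertelson-Gromov \cite{BG}.

Artin-Mazur \cite{AM} and Kaloshin \cite{Kaloshin} obtained exponential bounds on
the number of periodic points for dense sets of maps.
Asaoka-Fukaya-Mitsui-Tsukamoto found the following counterpart for $\Cr(f_n)$.
The purpose of this note is to give it a simpler proof.

\begin{theorem}[{\cite[Theorem 1.1]{AFMT}}]\label{thm: main}
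The functions $f$ with both of the following properties are dense in
$C^\infty(M\times M)$ for the $C^\infty$ topology.

\noindent
(i) Every $f_n$ $(n\geq 1)$ is a Morse function.

\noindent
(ii) For some $d=d(f)>0$, we have $\#\Cr(f_n)\leq d^n$ for every $n\geq 1$.
\end{theorem}

We deduce it from a statement about \emph{quadratic functions}, by which we mean
polynomials of degree at most two.

\begin{theorem}\label{thm: quadratic}
Suppose that $M$ is a semialgebraic $C^\infty$ submanifold of $\RR^m$ $(m\geq 1)$.
There is an integer $\delta\geq 1$ such that, for Lebesgue almost every real
quadratic function $f$ on $\RR^m\times\RR^m$ and for every $n\geq 1$, the function
$f_n|_{M^{n+1}}$ is Morse and has at most $\delta^{n+1}$ critical points.
\end{theorem}

\begin{remark}
Property (i) alone was shown to be generic by Asaoka-Fukaya-Tsukamoto \cite{AFT}.
The only earlier proof of Theorem \ref{thm: main} that we know is the one in
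\cite{AFMT}. It realizes $M$ as the real locus of a nonsingular complex projective
variety transverse to the hyperplane at infinity. This takes the theorems of
Nash-Tognoli-King, Hironaka and Bertini.

We complexify the normal bundle of $M$ instead, and leave its singularities alone.
The gradient of a quadratic function has an affine subspace as its graph, and the
critical points on $M$ are the intersections of this subspace with the normal bundle.
A general such subspace avoids both the singular points and the points at infinity
for reasons of dimension. So $M$ only has to be semialgebraic, and we arrange this
directly in Section \ref{section: model}. Nothing is lost by treating only quadratic
functions, since every polynomial interaction becomes bilinear after a Veronese
embedding.
\end{remark}

\section{Proof of Theorem \ref{thm: main}}

From \cite{AFMT} we keep the plan of testing a Zariski open condition on an uncoupled
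interaction $h(x)+h(y)$ and then counting by B\'ezout's theorem. Kaloshin
\cite{Kaloshin} had treated periodic points in a similar way. Producing Morse
functions by applying Sard's theorem to the normal bundle is classical
\cite[\S 6]{Milnor}. A complex version of that construction underlies the Euclidean
distance degree of Draisma-Horobe\c{t}-Ottaviani-Sturmfels-Thomas \cite{DHOST}.

\subsection{Preliminary}\label{section: preliminary}

Besides basic differential topology, the Weierstrass approximation theorem (with
derivatives) and elementary dimension theory of varieties, we use the following
textbook facts.

\smallskip
\noindent
(A) A set defined from semialgebraic sets by a first order formula is semialgebraic,
and so are its connected components. If a semialgebraic set in $\RR^K$ is a $C^\infty$
submanifold of dimension $s$, then its Zariski closure in $\CC^K$ has complex
dimension $s$ \cite[Sections 2.2, 2.4, 2.8]{BCR}.

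\noindent
(B) The projection $\CC^K\times\PP^L(\CC)\to\CC^K$ sends Zariski closed sets to
Zariski closed sets \cite[Chapter I, \S 9]{Mumford}.

\noindent
(C) Homogeneous equations of positive degrees $d_1,\dots,d_s$ have at most
$d_1\cdots d_s$ isolated common solutions in $\PP^L(\CC)$
\cite[Example 12.3.1]{Fulton}.
\smallskip

The following weak form of Nash's theorem \cite{Nash} is proved in
Section \ref{section: model}.

\begin{proposition}\label{prop: model}
$M$ is diffeomorphic to a semialgebraic $C^\infty$ submanifold of a Euclidean space.
\end{proposition}

Now let $M\subset\RR^m$ be as in Theorem \ref{thm: quadratic}. Its normal bundle
\[ N:=\{(x,\xi)\in M\times\RR^m\mid \xi\perp T_xM\} \]
is an $m$-dimensional submanifold of $\RR^{2m}$. It is semialgebraic by (A), because
$\xi\perp T_xM$ is the first order condition that
$\langle\xi,y-x\rangle=o(|y-x|)$ as $y\to x$ in $M$.

Use coordinates $[z:x:\xi]$ on $\PP^{2m}(\CC)$, and identify $\CC^{2m}$ with the chart
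$z=1$. Let $W$ be the Zariski closure of $N$ in $\PP^{2m}(\CC)$, and put
$W_\infty:=W\cap\{z=0\}$. No irreducible component of $W$ lies in $\{z=0\}$, so (A)
gives
\begin{equation}\label{eq: dimension}
 \dim W=m,\qquad \dim W_\infty\leq m-1.
\end{equation}
Choose nonzero homogeneous generators $G=(G_1,\dots,G_R)$ of the ideal of $W$, and set
$\delta:=\prod_j\deg G_j$.

Let $V_k$ be the space of complex quadratic functions of
$x=(x_1,\dots,x_k)\in(\CC^m)^k$. For $F\in V_k$, write the gradient with respect to
$x_i$ as $A_ix+b_i$, where $A_i:(\CC^m)^k\to\CC^m$ is linear and $b_i\in\CC^m$. Define
\[ E_F(z,x):=\bigl(G(z,\,x_i,\,A_ix+zb_i)\bigr)_{1\leq i\leq k}. \]
This is a system of $kR$ homogeneous polynomials in $(z,x)$. We call $F$ \emph{good}
if, at every zero $[z:x]\in\PP^{mk}(\CC)$ of $E_F$, we have $z\neq 0$ and the Jacobian
matrix $\partial E_F/\partial x$ is injective.

\begin{lemma}\label{lemma: good implies Morse}
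If $F\in V_k$ is good and has real coefficients, then $F|_{M^k}$ is a Morse function
with at most $\delta^k$ critical points.
\end{lemma}

\begin{proof}
Define $\gamma:M^k\to(M\times\RR^m)^k$ by $\gamma(x):=(x_i,A_ix+b_i)_{i}$, and let $p$
be a critical point of $F|_{M^k}$. Then $\gamma(p)\in N^k$, so $[1:p]$ is a zero of
$E_F$. This zero is isolated because the Jacobian is injective. Hence (C) gives the
bound $\delta^k$.

Choose a local frame $(e_{ia})_a$ of $TM$ near each $p_i$. Near $\gamma(p)$, the
submanifold $N^k\subset(M\times\RR^m)^k$ is the zero set of the submersion
$\mu:=(\langle\xi_i,e_{ia}(x_i)\rangle)_{i,a}$. The map $\mu\circ\gamma$ is the
differential of $F|_{M^k}$ written in these frames, so its derivative at $p$ is the
Hessian. Thus, if $v$ is in the kernel of the Hessian, then $d\gamma_p(v)$ is tangent
to $N^k$. The functions $G(1,x_i,\xi_i)$ vanish on $N^k$, so
$\frac{\partial E_F}{\partial x}(1,p)\,v=0$. Therefore $v=0$.
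\end{proof}

\begin{lemma}\label{lemma: good exists}
The good functions form a Zariski open subset of $V_k$. For $k=1$ this subset is not
empty.
\end{lemma}

\begin{proof}
Consider the pairs $(F,[z:x])$ such that $E_F(z,x)=0$ and either $z=0$ or
$\partial E_F/\partial x$ has rank less than $mk$. They form a Zariski closed subset of
$V_k\times\PP^{mk}(\CC)$, so the first assertion follows from (B).

Let $\Sym$ be the space of complex symmetric $m\times m$ matrices. We look for a good
function $h(x)=\frac12x^TAx+b^Tx$ with $A\in\Sym$ and $b\in\CC^m$. Here
$E_h(z,x)=G(z,x,Ax+zb)$.

First we choose $A$. For $x\neq 0$, the linear map $\Sym\to\CC^m$, $A\mapsto Ax$, is
onto: if $\ell^Tx=1$, then $\xi\ell^T+\ell\xi^T-(\xi^Tx)\ell\ell^T$ sends $x$ to $\xi$.
By (\ref{eq: dimension}), the set
\[ \{([0:x:\xi],A)\in W_\infty\times\Sym\mid x\neq 0,\ Ax=\xi\} \]
therefore has dimension at most $(m-1)+(\dim\Sym-m)<\dim\Sym$. Take $A$ outside its
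projection to $\Sym$. Then $E_h$ has no zero with $z=0$, whatever $b$ is.

Next we choose $b$. Let $W^\circ$ be the set of points at which $W\cap\CC^{2m}$ is
nonsingular of dimension $m$. The rest of $W\cap\CC^{2m}$ has dimension less than $m$,
so its image under the linear map
\[ \lambda:\CC^{2m}\to\CC^m,\qquad \lambda(x,\xi):=\xi-Ax, \]
has measure zero. By Sard's theorem, there is a regular value $b$ of
$\lambda|_{W^\circ}$ outside this image.

Suppose $E_h(1,x)=0$. The point $w:=(x,Ax+b)$ lies in $W$ and satisfies
$\lambda(w)=b$. Hence $w\in W^\circ$, and $\lambda:T_wW^\circ\to\CC^m$ is an
isomorphism. The polynomials $G_j(1,\cdot,\cdot)$ generate the ideal of
$W\cap\CC^{2m}$, so $\frac{\partial E_h}{\partial x}(1,x)\,v=0$ means that
$(v,Av)\in T_wW^\circ$. Since $\lambda(v,Av)=0$, this forces $v=0$. Thus $h$ is good.
\end{proof}

\subsection{Proofs of Theorems \ref{thm: quadratic} and \ref{thm: main}}

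\begin{proof}[Proof of Theorem \ref{thm: quadratic}]
Two non-empty Zariski open subsets of $V_1$ intersect. So Lemma
\ref{lemma: good exists} provides $h\in V_1$ such that both $h$ and $2h$ are good. Put
$g(x,y):=h(x)+h(y)$. Then $g_n=\sum_{i=1}^{n+1}c_ih(x_i)$ with $c_i\in\{1,2\}$, and
\[ E_{g_n}(z,x)=\bigl(E_{c_ih}(z,x_i)\bigr)_{1\leq i\leq n+1}. \]
A zero $[0:x]$ of $E_{g_n}$ would have some $x_i\neq 0$, and would give a zero
$[0:x_i]$ of $E_{c_ih}$. Hence $z\neq 0$ at every zero of $E_{g_n}$. There the Jacobian
is block diagonal with injective blocks. So $g_n$ is good.

The map $V_2\to V_{n+1}$, $f\mapsto f_n$, is linear. By Lemma
\ref{lemma: good exists}, the set
\[ Z_n:=\{f\in V_2\mid f_n\text{ is not good}\} \]
is Zariski closed, and we have just seen that $g\notin Z_n$. So a nonzero polynomial
vanishes on $Z_n$, and the real points of $Z_n$ have measure zero among the real
quadratic functions. For every real $f$ outside $\bigcup_{n\geq 1}Z_n$, Lemma
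\ref{lemma: good implies Morse} applies to all the $f_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Proposition \ref{prop: model}, we may assume that $M$ is a semialgebraic submanifold
of some $\RR^q$. Let $\mathcal{U}\subset C^\infty(M\times M)$ be a non-empty open set.
By the Weierstrass theorem, it contains the restriction of a real polynomial
$\varphi(x,y)$. Take $D\geq\max(1,\deg\varphi)$, and let $\iota:\RR^q\to\RR^m$ be the
map whose components are all the monomials of degree at most $D$. Then $\iota$ is an
embedding, $\iota(M)$ is semialgebraic by (A), and
\[ \varphi(x,y)=B(\iota(x),\iota(y)) \]
for a bilinear form $B$.

Apply Theorem \ref{thm: quadratic} to $\iota(M)$. Its conclusion holds for quadratic
functions $B'$ arbitrarily close to $B$, so we can choose one for which
$f:=B'\circ(\iota\times\iota)|_{M\times M}$ belongs to $\mathcal{U}$. Then every $f_n$
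is Morse, and $\#\Cr(f_n)\leq\delta^{n+1}\leq(\delta^2)^n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop: model}}\label{section: model}

The idea of approximating the normal projections by a polynomial matrix and then
separating its eigenvalues is due to Nash \cite{Nash}.

Embed $M$ smoothly in some $\RR^q$. For small $\varepsilon>0$, let
\[ T:=\{p+\xi\mid p\in M,\ \xi\perp T_pM,\ |\xi|\leq\varepsilon\} \]
be a closed tubular neighborhood. For $x=p+\xi\in T$, put $u_0(x):=\xi$, and let
$P_0(x)$ be the orthogonal projection onto $(T_pM)^\perp$. Approximate $u_0$ and $P_0$
in $C^1(T)$ by polynomial maps $u$ and $S$, with $S(x)$ a real symmetric matrix. For
$x\in\RR^q$, let $P(x)$ be the orthogonal projection onto the sum of the eigenspaces of
$S(x)$ with eigenvalues greater than $1/2$. The set
\[ Y:=\{x\in\RR^q\mid P(x)u(x)=0\} \]
is semialgebraic by (A). Indeed, $x\in Y$ means that $\langle w,u(x)\rangle=0$ whenever
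$S(x)w=tw$ and $t>1/2$. We show that, if the approximations are close enough, one
component of $Y$ is a submanifold diffeomorphic to $M$.

The above spectral projection depends smoothly on the symmetric matrix as long as $1/2$
is not an eigenvalue, since it is a contour integral of the resolvent. Hence $P$ is
smooth on $T$ and $C^1$-close to $P_0$. In particular $\|P-P_0\|<1$, so $P_0(x)$ is
injective on the image of $P(x)$. Thus $Y\cap T$ is the zero set of $P_0Pu$.

The map $r:=u_0-P_0Pu$ is $C^1$-small, because $P_0P_0u_0=u_0$. We may assume
$|r|\leq\varepsilon/2$ and $\|dr\|\leq 1/2$ on $T$. A point $p+\xi\in T$ belongs to $Y$
exactly when $\xi=r(p+\xi)$. For each $p$, the map $\xi\mapsto r(p+\xi)$ is a
contraction of the closed $\varepsilon$-ball in $(T_pM)^\perp$. It has a unique fixed
point $\sigma(p)$, and $|\sigma(p)|\leq\varepsilon/2$. By the implicit function
theorem, $\sigma$ is a smooth section of the normal bundle. Therefore
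\[ Y\cap T=\{p+\sigma(p)\mid p\in M\} \]
is a $C^\infty$ submanifold diffeomorphic to $M$. It is compact, connected and
contained in the interior of $T$, so it is a connected component of $Y$. By (A), it is
semialgebraic. \qed

\end{document}
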